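# The critical equation of state of the Ising model on locally tree-like graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading asymptotics, with constants, of the magnetization, susceptibility and specific heat of the quenched ferromagnetic Ising model near its critical point, on graphs that converge locally to a Galton–Watson tree. The result holds for every supercritical degree law of finite variance, with no assumption on its tail. It proves the conjectured exponents $\gamma'=1$ and $\alpha'$ left open by Dommers, Giardinà and van der Hofstad. We also characterize the degree laws for which $\gamma'=1$, show that every $\gamma'>1$ occurs, and treat power laws of infinite variance.

## 1. Introduction

### 1.1 Setting

Let $D$ be a nonnegative integer random variable with $0<\mu=ED<\infty$. Define $K$ by
$$\rho_k=P(K=k)=(k+1)P(D=k+1)/\mu ,$$
and assume $\nu=EK\in(1,\infty]$. Let $\mathsf T$ be the Galton–Watson tree with offspring law $K$. Let $\mathcal T$ be the tree whose root $o$ has $D$ children, each starting an independent copy of $\mathsf T$.

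Let $\mathsf G_n$ be simple graphs on $n$ vertices. We assume that the ball of any fixed radius around a uniform vertex converges in law to the corresponding ball of $\mathcal T$, and that the degree of a uniform vertex is uniformly integrable. For random graphs that satisfy this almost surely, the results hold almost surely. Put
$$\varphi_n=\frac1n\log\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\beta\sum_{ij\in E(\mathsf G_n)}\sigma_i\sigma_j+B\sum_i\sigma_i\Big).$$
The magnetization, energy (up to sign), susceptibility and specific heat are
$$M_n=\partial_B\varphi_n,\qquad \mathcal E_n=\partial_\beta\varphi_n,\qquad \chi_n=\partial_B^2\varphi_n,\qquad \mathcal C_n=\beta^2\partial_\beta^2\varphi_n .$$
We write $M,\mathcal E,\chi,\mathcal C$ for their limits when $B>0$. As in [1], values at $B=0$ are obtained by letting $B\downarrow0$ after $n\to\infty$. Put $\theta=\tanh\beta$ and
$$\Delta\mathcal C=\mathcal C-\tfrac\mu2\beta^2(1-\theta^2).$$
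The subtracted term is the zero-field specific heat at high temperature.

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between positive constants. A *power law with exponent $\tau$* means $P(D\ge k)\asymp k^{1-\tau}$. This implies $P(K>x)\asymp x^{2-\tau}$.

### 1.2 Previous results

The limits of $\varphi_n$, $M_n$, $\mathcal E_n$ and $\chi_n$ were studied in [1, 2, 3]. The critical point is $\beta_c=\operatorname{atanh}(1/\nu)$ [1, 4]. Critical exponents for power laws were predicted in [5, 6].

To my knowledge, the best rigorous result on the exponents of the quenched model with general degrees is that of Dommers, Giardinà and van der Hofstad [1]. They assume $EK^3<\infty$ or a power law with $3<\tau\le5$. They determine $M(\beta,0)$ and $M(\beta_c,B)$ up to constant factors, and they prove $\chi(\beta,0)=1+\mu\theta/(1-\nu\theta)$ for $\beta<\beta_c$. As $\beta\downarrow\beta_c$ they prove only the lower bound $\chi(\beta,0)\ge c/(\beta-\beta_c)$, that is, $\gamma'\ge1$.

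They leave open the matching upper bound, the thermodynamic limit of the specific heat and its exponent $\alpha'$, and the effect of slowly varying factors in the tail. They do not treat $\tau\le3$. For $EK^3<\infty$ they compute the amplitudes of $M$ and $\chi$ heuristically.

The missing exponents have since been obtained for annealed inhomogeneous random graphs [7] and for regular graphs [8] (see also [9]). In those models the fixed-point equation is scalar. The papers [12, 13, 14] treat critical finite trees and finite graphs, which is a different question.

Away from $\beta_c$, Basak and Dembo [10] need continuity of $\beta\mapsto\mathcal E(\beta,0)$, which they have outside a countable set. For Poisson degrees, whether this set is empty is stated as an open problem in [11].

### 1.3 New results

Let $\Omega=\{\beta>0,\ B\ge0\}\setminus\{(\beta_c,0)\}$.

**Theorem 1.** For $\beta,B>0$ all four limits exist and depend only on the law of $D$. The functions $M,\mathcal E$ extend continuously to $\{\beta>0,B\ge0\}$. The functions $\chi,\mathcal C$ extend to finite continuous functions on $\Omega$, and there $\chi=\partial_BM$ and $\mathcal C=\beta^2\partial_\beta\mathcal E$.

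In particular, the exceptional set of [10, 11] is empty for these trees.

Let $\xi(x)=\operatorname{atanh}(\theta\tanh x)$. The order parameter is $m=m(\beta,B)=EX$, where $X$ is the maximal solution (see Section 2) of the cavity recursion on $\mathsf T$,
$$X=\xi(h),\qquad h=B+\sum_{i=1}^KX_i. \tag{1}$$

Suppose $\nu<\infty$, and let $\xi_c$ be $\xi$ at $\beta=\beta_c$. Define
$$t=\nu(\nu\theta-1)\sim(\nu^2-1)(\beta-\beta_c),\qquad \Lambda(x)=\lim_{j\to\infty}\nu^j\xi_c^{\circ j}(x),$$
$$F(x)=x-\Lambda(x),\qquad G(x)=\Lambda(x)-x\Lambda'(x).$$
Thus $\Lambda$ is the Koenigs linearizing function of $\xi_c$. If $EK^3=\infty$, put
$$\Psi(m)=EF(Km),\qquad \Gamma(m)=EG(Km).$$
If $EK^3<\infty$, let $\nu_j=E[K(K-1)\cdots(K-j+1)]$ and put
$$\Psi(m)=\frac a3m^3,\qquad\Gamma(m)=\frac{2a}3m^3,\qquad a=\nu_3+\frac{3\nu_2^2}{\nu(\nu-1)}.$$

**Theorem 2 (main theorem).** Assume only that $1<\nu<\infty$. Let $(\beta,B)\to(\beta_c,0)$ in any way within the part of $\Omega$ where $B>0$ or $\beta>\beta_c$. Then $m\to0$, and
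$$M\sim\mu m,\qquad \nu\theta B+tm\sim\Psi(m),$$
$$\chi\sim\frac{\mu m}{B+\Gamma(m)},\qquad \Delta\mathcal C\sim\beta_c^2(\nu^2-1)^2m^2\chi .$$

**Corollary 3.** Let $1<\nu<\infty$. Zero-field statements refer to $\beta\downarrow\beta_c$.

(a) We have $\chi(\beta,0)\asymp1/t$ if and only if $x^2E[K;K>x]=O\big(E(K\wedge x)^3\big)$ as $x\to\infty$.

(b) Under the hypotheses of [1], $\chi(\beta,0)\asymp1/t$, so $\gamma'=1$. Moreover $\Delta\mathcal C(\beta,0)$ is of order $1$ if $EK^3<\infty$, of order $1/\log(1/t)$ if $\tau=5$, and of order $t^{(5-\tau)/(\tau-3)}$ if $3<\tau<5$.

(c) If $P(K>x)\asymp x^{-1}(\log x)^{-1-u}$ with $u>0$, then $\chi(\beta,0)\asymp t^{-1-1/u}$. So every $\gamma'>1$ occurs, although $\gamma=1$.

(d) The asymptotic equivalents in the table hold. In its last two columns we assume $P(K>x)\sim bx^{2-\tau}$. We put $A=b\int_0^\infty(1-\Lambda'(x))x^{2-\tau}dx$ and $\omega=\mu\beta_c^2(\nu^2-1)^2$.

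| | $EK^3<\infty$ | $\tau=5$ | $3<\tau<5$ |
|---|---|---|---|
| $M(\beta,0)/\mu$ | $(3t/a)^{1/2}$ | $\big(\frac{2t}{b\log(1/t)}\big)^{1/2}$ | $(t/A)^{1/(\tau-3)}$ |
| $M(\beta_c,B)/\mu$ | $(3B/a)^{1/3}$ | $\big(\frac{3B}{b\log(1/B)}\big)^{1/3}$ | $(B/A)^{1/(\tau-2)}$ |
| $\chi(\beta,0)/\mu$ | $\frac1{2t}$ | $\frac1{2t}$ | $\frac1{(\tau-3)t}$ |
| $\Delta\mathcal C(\beta,0)/\omega$ | $\frac3{2a}$ | $\frac1{b\log(1/t)}$ | $\frac{(t/A)^{2/(\tau-3)}}{(\tau-3)t}$ |

The susceptibility entry of the last column holds whenever $P(K>x)$ is regularly varying with index $2-\tau$.

On the high-temperature side $\chi\sim\mu/|t|$, so the ratio of the susceptibility amplitudes is $2$ or $\tau-3$. The first column confirms the heuristic of [1]. For the Erdős–Rényi graph of mean degree $d>1$, it shows that the specific heat jumps by
$$\frac{3\beta_c^2(d-1)(d^2-1)^2}{2d^2(d+2)}.$$
The effective-medium ansatz of [5] amounts to using $\nu\xi_c$ in place of $\Lambda$. Since $\Lambda<\nu\xi_c$ on $(0,\infty)$, for $3<\tau<5$ it gives the right exponents but the wrong constant $A$.

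When $\nu=\infty$ we have $\beta_c=0$. The next theorem confirms the exponents predicted in [5] for this case.

**Theorem 4.** Suppose $P(K>x)\sim bx^{2-\tau}$ with $2<\tau\le3$. Let $B=0$ and $\beta\downarrow0$. If $\tau<3$, then with $I=\int_0^\infty x^{2-\tau}\operatorname{sech}^2x\,dx$,
$$M\sim\mu(bI\beta)^{1/(3-\tau)},\qquad\chi\to1,\qquad\Delta\mathcal C\sim\frac{\tau-2}{3-\tau}\,\frac{M^2}{\mu\beta}.$$
If $\tau=3$, then
$$\log M\sim-\frac1{b\beta},\qquad\chi\to1+\frac\mu b,\qquad\Delta\mathcal C\sim\frac{M^2}{\mu b\beta^2}.$$

### 1.4 Method and tools

As in [1], we write the susceptibility as a sum over paths in the tree. The difficulty there was a delicate cancellation in the growth rate of this sum. We avoid it by showing that the cavity field itself is the same sum with a different positive source. A distortion estimate then compares the two sums.

We use the following classical facts.

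- For ferromagnetic models with nonnegative fields, expectations of products of spins increase with the couplings and fields (GKS). Also $\partial_{B_j}\partial_{B_k}\langle\sigma_i\rangle\le0$ (GHS), and increasing functions are positively correlated (FKG).
- If $N=\sum N_i$ is a sum of independent centred variables, then $E|N|^3\le C\big(\sum E|N_i|^3+(EN^2)^{3/2}\big)$ (Rosenthal).
- If $\psi$ is analytic near $0$, $\psi(0)=0$ and $0<|\psi'(0)|<1$, then $\psi^{\circ j}/\psi'(0)^j$ converges uniformly in a complex neighbourhood of $0$ (Koenigs).

Constants $c,C>0$ may change from line to line.

## 2. The linearized recursion

For $x\ge0$ and $w=\tanh x$,
$$\xi'(x)=\frac{\theta(1-w^2)}{1-\theta^2w^2}=\frac{\sinh2\beta}{\cosh2\beta+\cosh2x},\qquad \xi''(x)=-\frac{2\theta(1-\theta^2)w(1-w^2)}{(1-\theta^2w^2)^2}. \tag{2}$$
Thus $\xi$ is increasing and strictly concave, $\xi(x)\le\min(\theta x,\beta)$, and $-2\le(\log\xi')'\le0$. Define
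$$\eta(x)=\partial_\beta\xi(x)=\frac{(1-\theta^2)w}{1-\theta^2w^2}\le w,\qquad g(x)=\xi(x)-x\xi'(x)=\int_0^xy|\xi''(y)|\,dy .$$
Locally uniformly in $\beta>0$, we have $\xi(x)\asymp x\wedge1$ and $g(x)\asymp(x\wedge1)^3$.

A *solution* is a measurable function $X$ of $\mathsf T$, with values in $[0,\beta]$, that satisfies (1) almost surely. A subscript $v$ means that a function is evaluated on the subtree rooted at $v$, and $i=1,\dots,K$ are the children of the root. We write $S_k$ for a sum of $k$ independent copies of $X$.

Iterating (1) from the constant $\beta$ gives the maximal solution $X^+$, which corresponds to plus boundary conditions. It is nondecreasing in $\beta$ and $B$. Iterating from $0$ gives the minimal solution $X^f$, which corresponds to free boundary conditions.

We recall why
$$m=EX^+>0\quad\text{if and only if}\quad B>0\text{ or }\nu\theta>1. \tag{3}$$
The case $B>0$ is clear. By Jensen's inequality, $m\le\xi(B+\nu m)$ when $\nu<\infty$, which forces $m=0$ if $B=0$ and $\nu\theta\le1$. Finally, the addition formula gives $\tanh h\ge1-\prod_i(1-\theta\tanh h_i)$. By induction along the plus iteration, $\tanh h^+$ is at least the probability that the root lies in an infinite cluster of bond percolation with parameter $\theta$. This has positive mean when $\nu\theta>1$.

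Fix any solution $X$. Let $\pi_v=\prod_u\xi'(h_u)$, where $u$ runs over the strict ancestors of $v$. For a function $s\ge0$ put
$$Y[s]=\sum_{v\in\mathsf T}\pi_v\,s(h_v),\qquad\text{so that}\qquad Y[s]=s(h)+\xi'(h)\sum_{i=1}^KY[s]_i. \tag{4}$$
For $\phi:[0,\infty)\to[0,\infty]$ define
$$\mathcal L\phi(y)=\sum_{k\ge1}k\rho_k\,E\big[\xi'(y+B+S_{k-1})\,\phi(\xi(y+B+S_{k-1}))\big].$$
Set $q_\ell=\mathcal L^\ell1$, $V=\sum_{\ell\ge0}q_\ell$ and $\lambda=2/(1-\theta)$.

**Lemma 5.**

(i) For $0\le y\le z$ we have $e^{-\lambda(z-y)}q_\ell(y)\le q_\ell(z)\le q_\ell(y)$. Also $\sum_{\ell\ge r}q_\ell(0)\le V(0)^2/r$.

(ii) $E\sum_{|v|=\ell}\pi_vs(h_v)=E[s(h)q_\ell(X)]$. Hence $EY[s]=E[s(h)V(X)]$.

(iii) If $EX>0$, then $V(0)\le e^{\lambda\beta}EX/Eg(h)<\infty$, and $X=X^+=Y[g+B\xi']$ almost surely. In particular,
$$m=E\big[(g(h)+B\xi'(h))V(X)\big]. \tag{5}$$

*Proof.* (i) Suppose $\phi$ satisfies the two-sided inequality. Then $\xi'\cdot(\phi\circ\xi)$ satisfies it with the constant $2+\theta\lambda=\lambda$. Translations and positive mixtures preserve the inequality, so it holds for $\mathcal L\phi$, and by induction for $q_\ell$.

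Since $q_k\le q_k(0)$, we have $q_{j+k}(0)\le q_j(0)q_k(0)$. Summing over $j$ and $k$ gives $\sum_\ell(\ell+1)q_\ell(0)\le V(0)^2$.

(ii) Let $Y^{(\ell)}=\sum_{|v|=\ell}\pi_vs(h_v)$, so that $Y^{(\ell+1)}=\xi'(h)\sum_iY^{(\ell)}_i$. Given $K=k$, the $k$ subtrees are independent copies of $\mathsf T$. Singling out one of them gives
$$E[\phi(X)Y^{(\ell+1)}]=E[\mathcal L\phi(X)\,Y^{(\ell)}].$$
Iterate, starting from $\phi=1$.

(iii) Put $s=g+B\xi'$. By (1),
$$X=g(h)+h\xi'(h)=s(h)+\xi'(h)\sum_iX_i.$$
Iterating gives
$$X=\sum_{|v|<r}\pi_vs(h_v)+\sum_{|v|=r}\pi_vX_v. \tag{6}$$
By (i) and (ii), $EX\ge E[s(h)V(X)]\ge e^{-\lambda\beta}V(0)Eg(h)$. Since $Eg(h)>0$, this bounds $V(0)$. In particular $q_r(0)\to0$. The last sum in (6) has mean at most $\beta q_r(0)$, so $X=Y[s]$.

Finally, concavity gives $0\le X^+-X\le\xi'(h)\sum_i(X_i^+-X_i)$. Iterating, $X^+-X\le\beta\sum_{|v|=r}\pi_v$, and the mean of the right side tends to $0$. ∎

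From now on $X=X^+$. We put
$$U=Y[\xi'],\qquad Z=Y[\eta].$$

**Lemma 6.** As functions of $(\beta,B)$ with values in $L^1$, $X$ is continuous on $\{\beta>0,B\ge0\}$, and $U,Z$ are continuous on $\Omega$.

*Proof.* By monotonicity, for $X$ it suffices to consider parameter sequences that decrease in both coordinates or increase in both. Along such a sequence, $X$ converges almost surely to a solution at the limit point.

For a decreasing sequence this solution is at least $X^+$, so it equals $X^+$. For an increasing sequence there is nothing to prove if $m=0$ at the limit point. Otherwise (3) shows that $m>0$ eventually along the sequence. The limiting solution then has positive mean, and it equals $X^+$ by Lemma 5(iii).

Next, $V(0)$ is locally bounded on $\Omega$. Near a point with $\nu\theta<1$, use $q_\ell\le(\nu\theta)^\ell$. Near any other point, $m$ is bounded below, and we use Lemma 5(iii) with $Eg(h)\ge cEX^3\ge cm^3$. By Lemma 5(i) and (ii), generations $\ell\ge r$ therefore contribute $O(1/r)$ to $EU$ and $EZ$, locally uniformly.

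For the generations $\ell<r$, choose $(\beta_0,B_0)\in\Omega$ lying coordinatewise below a neighbourhood of the given point in $\Omega$. On this neighbourhood $h\ge h^0$, so $\pi_v\le C^{|v|}\pi_v^0$, where the superscript refers to $(\beta_0,B_0)$. Since $E\sum_v\pi_v^0<\infty$, dominated convergence finishes the proof. ∎

## 3. Proof of Theorem 1

Let $h'$ be a copy of $h$ that is independent of $\mathsf T$. Put $T=\tanh h$, $T'=\tanh h'$ and
$$R=\frac{\theta+TT'}{1+\theta TT'},\qquad J=\frac{\partial R/\partial h}{\xi'(h)}=\frac{(1-\theta^2)(1-\theta^2T^2)\,T'}{\theta(1+\theta TT')^2}.$$
We prove that for $\beta,B>0$,
$$M=E\tanh(B+S_D),\qquad\mathcal E=\tfrac\mu2ER, \tag{7}$$
$$\chi=E\operatorname{sech}^2(B+S_D)+\mu E\big[U\operatorname{sech}^2(X+h')\big], \tag{8}$$
$$\mathcal C/\beta^2=\tfrac\mu2E[1-R^2]+\mu E\big[J\,(Z-\eta(h))\big]. \tag{9}$$
We write $\langle\cdot\,;\cdot\rangle$ for covariance, and $\sigma_e=\sigma_i\sigma_j$ for an edge $e=ij$.

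**Step 1: the tree.** Since $B>0$, Lemma 5(iii) gives $X^f=X^+$. So the free and plus measures on $\mathcal T$ coincide, and $\langle\sigma_o\rangle=\tanh(B+\sum_{i\le D}X_i)$.

A covariance is a derivative with respect to one field or one coupling. Changing that parameter affects only the cavity fields on the path to the root. The chain rule therefore gives
$$\sum_v\langle\sigma_o;\sigma_v\rangle=\operatorname{sech}^2\Big(B+\sum_{i\le D}X_i\Big)\Big(1+\sum_{i\le D}U_i\Big).$$
Because $kP(D=k)=\mu\rho_{k-1}$, the mean of this expression is the right side of (8).

The same relation turns $E\sum_{e\ni o}$ into $\mu$ times an expectation over two independent copies of $\mathsf T$ whose roots are joined by $e$. In that tree $\langle\sigma_e\rangle=R$. In the sum $\sum_f\langle\sigma_e;\sigma_f\rangle$, the term $f=e$ equals $1-R^2$. The edges of the first copy contribute
$$\frac{\partial R}{\partial h}\sum_{i\le K}Z_i=J\,(Z-\eta(h)),$$
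and the second copy is symmetric. So $\frac12E\sum_{e\ni o}\sum_f\langle\sigma_e;\sigma_f\rangle$ equals the right side of (9).

**Step 2: local convergence.** By GKS, the expectation in $\mathsf G_n$ of a product of spins in a ball lies between its values in any larger ball with free and with plus boundary conditions. By Step 1, the ball around a uniform vertex, together with the law of its spins, converges in distribution to the same object on $\mathcal T$. With uniform integrability of the degrees, this proves (7).

**Step 3: distant pairs.** Let $c_{ij}=\langle\sigma_i;\sigma_j\rangle\ge0$ in $\mathsf G_n$, and let $d_i$ be the degree of $i$. Let $\delta_r(i)\in[0,1]$ be the difference between the values of $\langle\sigma_i\rangle$ when the spins at distance greater than $r$ from $i$ are fixed to $+1$ and when they are deleted. By Step 1,
$$\lim_{r\to\infty}\lim_{n\to\infty}\frac1n\sum_i\delta_r(i)^{1/2}=0.$$

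By GHS, $\langle\sigma_i\rangle$ is concave in a common field $B'\in[0,B]$ applied at distance greater than $r$. As in [1, 2], this gives
$$\sum_{j:\,d(i,j)>r}c_{ij}\le\delta_r(i)/B. \tag{10}$$
Concavity in the uniform field, followed by GKS comparison with the star at $i$, gives
$$\sum_jc_{ij}\le\frac2B\big(1-\langle\sigma_i\rangle_{B/2}\big)\le\frac2B\big(1-\tanh(d_i\xi(B/2))\big)\le\frac4Be^{-2d_i\xi(B/2)}. \tag{11}$$
Step 2, (10) and (11) prove (8). Using the geometric mean of the two bounds, we also obtain
$$d_i^2\sum_jc_{ij}\le C,\qquad d_i^2\sum_{j:\,d(i,j)>r}c_{ij}\le C\delta_r(i)^{1/2}. \tag{12}$$
Here $C$ is locally uniform in $\beta,B>0$.

**Step 4: the specific heat.** For $e=ij$ put $s_e=\sigma_i+\sigma_j$. The functions $s_e\pm\sigma_e$ are increasing. Following [15], add the FKG inequalities $\langle s_e+\sigma_e;s_f-\sigma_f\rangle\ge0$ and $\langle s_e-\sigma_e;s_f+\sigma_f\rangle\ge0$. Together with GKS, this gives
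$$0\le\langle\sigma_e;\sigma_f\rangle\le\sum_{i\in e,\,j\in f}c_{ij}.$$

Now $\mathcal C_n/\beta^2=n^{-1}\sum_{e,f}\langle\sigma_e;\sigma_f\rangle$. Since $2d_id_j\le d_i^2+d_j^2$, (12) shows that $\mathcal C_n\le C$. It also shows that the pairs with $d(e,f)>r$ contribute at most
$$\frac1n\sum_{d(i,j)>r}d_id_jc_{ij}\le\frac Cn\sum_i\delta_r(i)^{1/2}.$$

The remaining pairs contribute $\frac1{2n}\sum_iQ_i$, where $Q_i=\sum_{e\ni i}\sum_{f:\,d(e,f)\le r}\langle\sigma_e;\sigma_f\rangle$. Let $\mathcal I$ be the set of vertices whose ball of radius $r+2$ has more than $L$ vertices. Define $\mathcal I'$ in the same way with radius $r+3$. Outside $\mathcal I$ we have $Q_i\le L^3$, so Step 2 applies to these vertices.

The set $\mathcal I'$ contains $\mathcal I$ and its neighbours. By Cauchy–Schwarz and (12),
$$\sum_{i\in\mathcal I}Q_i\le2\sum_{j\in\mathcal I'}\sum_kd_jd_kc_{jk}\le2\Big(\sum_{j\in\mathcal I'}\sum_kd_j^2c_{jk}\Big)^{1/2}\Big(\sum_{j,k}d_k^2c_{jk}\Big)^{1/2}\le C\sqrt{n|\mathcal I'|}.$$
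Local convergence gives $\lim_L\lim_n|\mathcal I'|/n=0$. Let $n$, then $L$, then $r$ tend to infinity, and use monotone convergence on $\mathcal T$. This proves (9).

**Step 5: conclusion.** By Lemma 6, the right sides of (7)–(9) are continuous on the stated sets. So (7)–(9) also hold there at $B=0$.

For $B>0$, bounded convergence shows that $M$ is the integral of $\chi$ in $B$, and that $\mathcal E$ is the integral of $\mathcal C/\beta^2$ in $\beta$. By continuity these identities extend to all closed coordinate segments in $\Omega$. Differentiating them completes the proof. ∎

We record two consequences. Since $\tanh x\ge x\operatorname{sech}^2x$,
$$\mu E\big[X\operatorname{sech}^2(X+h')\big]\le M\le B+\mu m. \tag{13}$$
Since $0\le R-\theta\le TT'$,
$$\Delta\mathcal C/\beta^2=\mu E\big[J\,(Z-\eta(h))\big]+O\big((ET)^2\big). \tag{14}$$

## 4. Proof of Theorem 2

In this section $\nu<\infty$, and asymptotic notation refers to the limit in Theorem 2. In particular $m>0$.

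### 4.1 The Koenigs function

By Koenigs' theorem, $\Lambda$ is analytic near $0$ with $\Lambda'(0)=1$. The iterates of $\xi_c$ tend to $0$ uniformly on $\mathbb R$. So $\Lambda$ is odd and real analytic on $\mathbb R$, and
$$\Lambda=\nu\,\Lambda\circ\xi_c,\qquad\Lambda'(x)=\prod_{j\ge0}\nu\,\xi_c'\big(\xi_c^{\circ j}(x)\big). \tag{15}$$
Hence $\Lambda'$ is positive and decreasing on $[0,\infty)$. Differentiating the first identity and using (2) gives $\Lambda'(x)+|\Lambda''(x)|\le Ce^{-2x}$. Inserting $\xi(x)=\theta x-\theta(1-\theta^2)x^3/3+O(x^5)$ into the same identity gives $\Lambda(x)=x-x^3/3+O(x^5)$.

We have $F'=1-\Lambda'$ and $G'=-x\Lambda''$. Therefore
$$F(x)\asymp x^3\wedge x,\qquad G(x)\asymp x^3\wedge1. \tag{16}$$
Near zero, $\phi\in\{F,G\}$ equals $\phi_3x^3+O(x^5)$, with $\phi_3=1/3$ for $F$ and $\phi_3=2/3$ for $G$. Both functions satisfy the following two conditions.

- **(P1)** $0\le\phi'(x)\le C(x\wedge1)^2$ and $c(x\wedge1)^3\le\phi(x)\le Cx^3$ for $x\ge0$.
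- **(P2)** $|\phi(y)-\phi(x)|\le C\phi(x)|y-x|/x$ for $x\ge1$ and $y\ge0$.

For $F$, (P2) follows from $F'\le1$ and (16). For $G$, use $G'\le C/x$ on $[x/2,\infty)$ when $y\ge x/2$, and monotonicity when $y<x/2$.

### 4.2 The linear part

**Lemma 7.** We have $m\to0$, $V(0)\to\infty$ and $B=o(m)$. Also $V/V(0)\to\Lambda'$ locally uniformly. For each $Y\in\{X,U,Z\}$ we have $E[YT]=o(EY)$.

*Proof.* Any limit point $m_*$ of $m$ satisfies $m_*\le\xi_c(\nu m_*)$, so $m_*=0$. In particular $h\to0$ in probability.

We can write $\mathcal L\phi(y)=\nu E[\xi'(y+W)\phi(\xi(y+W))]$, where $W=B+S_{K^*-1}$ and $P(K^*=k)=k\rho_k/\nu$. The law of $K^*$ is fixed, so $W\to0$ in probability.

By Lemma 5(i), the functions $V/V(0)$ take values in $[0,1]$ and are uniformly Lipschitz. Any parameter sequence therefore has a subsequence along which $V/V(0)\to v$ locally uniformly and $1/V(0)\to\epsilon$. From $V=1+\mathcal LV$ we get
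$$v(y)=\epsilon+\nu\xi_c'(y)\,v(\xi_c(y)),\qquad v(0)=1.$$
Taking $y=0$ gives $\epsilon=0$. Iterating and using (15) then gives $v=\Lambda'$.

Each of $X,U,Z$ has the form $Y=Y[s]$. By Lemma 5, $EY\ge e^{-\lambda\beta}V(0)Es(h)$, so $Es(h)=o(EY)$. For $Y=X$ we have $s\ge B\xi'$ and $E\xi'(h)\to1/\nu$. This gives $B=o(m)$.

Let $\hat Y=\sum_{i\le K}Y_i$. Taking means in (4),
$$E\big[(\theta-\xi'(h))\hat Y\big]=(\nu\theta-1)EY+Es(h)=o(EY).$$
By (2), $\theta-\xi'(h)\ge\theta(1-\theta^2)T^2$. Also $Y\le s(h)+\hat Y$. Hence $E[YT^2]=o(EY)$, and Cauchy–Schwarz gives $E[YT]=o(EY)$. ∎

### 4.3 The nonlinear part

Put $\kappa=EX^3$. Then $m^3\le mEX^2\le\kappa$ and $(EX^2)^2\le m\kappa$.

**Lemma 8.** Suppose $\phi$ satisfies (P1) and (P2). For any nonnegative variable $X$ with mean $m$ and third moment $\kappa$, and for all $k$,
$$|E\phi(S_k)-\phi(km)|\le C\big(\phi(km)^{3/4}(k\kappa)^{1/4}+k\kappa\big),$$
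where $C$ depends only on $\phi$.

*Proof.* Put $x=km$, $z=k\kappa$ and $N=S_k-x$. Then $EN^2\le kEX^2\le(xz)^{1/2}$. So $E|N|\le(xz)^{1/4}$, and Rosenthal's inequality gives $E|N|^3\le C(z+(xz)^{3/4})$.

If $x\le1$, (P1) bounds the left side by
$$CE\big[x^2|N|+|N|^3\big]\le C\big(x^{9/4}z^{1/4}+z+x^{3/4}z^{3/4}\big).$$
The third term is at most the larger of the first two, and $x^3\le C\phi(x)$.

If $x>1$, (P2) bounds the left side by $C\phi(x)x^{-3/4}z^{1/4}$. This is at most $C\phi(x)^{3/4}z^{1/4}$, because $\phi(x)\le Cx^3$. ∎

**Lemma 9.** For $(\phi,\Phi)=(F,\Psi)$ and for $(\phi,\Phi)=(G,\Gamma)$,
$$E\phi(h)-\nu E\phi(X)=\Phi(m)+o\big(\Phi(m)+\kappa\big).$$

*Proof.* We have $\kappa\asymp E(h\wedge1)^3$ and $B=o(\kappa^{1/3})$. So by (P1),
$$0\le E\phi(h)-E\phi(S_K)\le CB\,E(h\wedge1)^2\le CB\kappa^{2/3}=o(\kappa).$$
It remains to estimate $E\Delta_K$, where $\Delta_k=E\phi(S_k)-kE\phi(X)$.

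*Fixed $k$.* The function $\psi(x)=\phi(x)-\phi_3x^3$ satisfies $|\psi'(x)|\le C_kx^3$ on $[0,k\beta]$. For $x_1,\dots,x_k\in[0,\beta]$, expanding around the largest $x_i$ gives
$$\Big|\psi\Big(\sum_ix_i\Big)-\sum_i\psi(x_i)\Big|\le C_k\sum_{i\ne j}x_i^3x_j.$$
Expanding $ES_k^3$, we obtain
$$\Delta_k=\phi_3\big[k(k-1)(k-2)m^3+3k(k-1)mEX^2\big]+O_k(m\kappa). \tag{17}$$

*Large $k$.* Let $\epsilon_L=E[K;K>L]$, which tends to $0$ as $L\to\infty$. We have $kE\phi(X)\le Ck\kappa$. Lemma 8 and Hölder's inequality give
$$E\big[|\Delta_K-\phi(Km)|;K>L\big]\le C\epsilon_L^{1/4}\big(E\phi(Km)+\kappa\big). \tag{18}$$

*The case $EK^3=\infty$.* Here $\Phi(m)=E\phi(Km)$, and Fatou's lemma gives $m^3=o(\Phi(m))$. Hence $mEX^2\le m\kappa^{2/3}=o(\Phi(m)+\kappa)$. By (17), for each fixed $k$ both $\Delta_k$ and $\phi(km)$ are $o(\Phi(m)+\kappa)$. Now use (18) and let $L\to\infty$.

*The case $EK^3<\infty$.* Here $E[\phi(Km);K>L]\le C\kappa E[K^3;K>L]$ for every $L\ge0$. So (17) and (18) give
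$$E\Delta_K=\phi_3\big(\nu_3m^3+3\nu_2\,mEX^2\big)+o(\kappa). \tag{19}$$

By (1) and $B=o(m)$,
$$Eh^2=\nu EX^2+\nu_2m^2+o(m^2).$$
Since $X\le\theta h$ and $\nu\theta^2\to1/\nu<1$, it follows that $EX^2=O(m^2)$. Expanding the cube then gives $Eh^3=\nu\kappa+O(m^3)$. As $\kappa\le\theta^3Eh^3$, we get $Eh^3=O(m^3)$.

Finally, $0\le\theta^2x^2-\xi(x)^2\le Cx^3$, so $EX^2=\theta^2Eh^2+O(m^3)$. Thus
$$EX^2\sim\frac{\nu_2}{\nu(\nu-1)}\,m^2.$$
Inserting this in (19) gives $E\Delta_K=\phi_3am^3+o(\kappa)$, as required. ∎

### 4.4 Conclusion

Let $f(x)=\theta x-\xi(x)=\int_0^x(x-y)|\xi''(y)|\,dy$. Write $f_c,g_c$ for $f,g$ at $\beta=\beta_c$. From (15) we obtain two identities:
$$F-\nu F\circ\xi_c=\nu f_c,\qquad G-\nu G\circ\xi_c=\nu g_c\cdot(\Lambda'\circ\xi_c). \tag{20}$$
By (2), the ratios $\xi/\xi_c$, $f/f_c$ and $g/g_c$ tend to $1$ uniformly on $(0,\infty)$. In particular, (P1) gives $E\phi(\xi_c(h))=E\phi(X)+o(\kappa)$ for $\phi\in\{F,G\}$.

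Evaluate (20) at $h$, take means, and apply Lemma 9. Both right sides have mean at least $c\kappa$, so they absorb the errors $o(\kappa)$. We conclude that
$$\nu Ef(h)\sim\Psi(m),\qquad\nu E[g(h)\Lambda'(X)]\sim\Gamma(m). \tag{21}$$

**Equation of state.** Taking means in (1) gives $m=\theta(B+\nu m)-Ef(h)$. Equivalently, $\nu\theta B+tm=\nu Ef(h)$. Now apply (21).

**Magnetization and susceptibility.** By (5), Lemma 7 and (21),
$$m\sim V(0)\,\frac{\Gamma(m)+B}{\nu},\qquad EU=E[\xi'(h)V(X)]\sim\frac{V(0)}\nu .$$
Since $0\le1-\operatorname{sech}^2(X+h')\le T+T'$ and $ET'\to0$, Lemma 7 gives $E[Y\operatorname{sech}^2(X+h')]\sim EY$ for $Y=X$ and $Y=U$. So (13) gives $M\sim\mu m$. As $V(0)\to\infty$, (8) gives
$$\chi\sim\frac{\mu V(0)}\nu\sim\frac{\mu m}{B+\Gamma(m)}.$$

**Specific heat.** We have $\theta T=\tanh X=X(1+O(T))$. Lemma 7 therefore gives $ET\sim\nu m$ and $ET^2=o(m)$. By Lemma 5(i),
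$$\eta(h)V(X)=(1-\theta^2)V(0)\,T\,(1+O(T)).$$
Hence $EZ\sim(1-\nu^{-2})\,\nu m\,V(0)$.

Also $J=\theta^{-1}(1-\theta^2)T'(1+O(T))$. Using Lemma 7 for $Z$ and the independence of $T'$,
$$E[JZ]\sim\nu(1-\nu^{-2})\,ET\,EZ\sim(\nu^2-1)^2m^2\,\frac{V(0)}\nu.$$
The other terms in (14) are $O(m^2)$, which is negligible because $V(0)\to\infty$. Thus $\Delta\mathcal C\sim\beta_c^2(\nu^2-1)^2m^2\chi$. ∎

## 5. Proof of Corollary 3

At $B=0$, Theorem 2 reads
$$t\sim\frac{\Psi(m)}m,\qquad t\chi\sim\mu\frac{\Psi(m)}{\Gamma(m)},\qquad\Delta\mathcal C\sim\frac\omega\mu m^2\chi. \tag{22}$$
At $\beta=\beta_c$ it gives $B\sim\Psi(m)$.

Put $x=1/m$. By (16), or directly if $EK^3<\infty$,
$$\Gamma(m)\asymp m^3E(K\wedge x)^3,\qquad\Psi(m)\asymp\Gamma(m)+mE[K;K>x].$$
Therefore
$$t\chi\asymp1+\frac{x^2E[K;K>x]}{E(K\wedge x)^3}. \tag{23}$$

(a) By Lemma 6 and (3), $x=1/m(\beta,0)$ runs through all large values as $\beta\downarrow\beta_c$. So (23) gives the criterion.

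(b) The case $EK^3<\infty$ is immediate from (22). For a power law, $x^2E[K;K>x]\asymp x^{5-\tau}$. Also $E(K\wedge x)^3$ is of order $x^{5-\tau}$ if $\tau<5$, and of order $\log x$ if $\tau=5$. So $t\chi\asymp1$, and $t\asymp m^{\tau-3}$ or $t\asymp m^2\log(1/m)$ respectively. Finally, $\Delta\mathcal C\asymp m^2/t$.

(c) Here $E[K;K>x]\asymp(\log x)^{-u}$ and $E(K\wedge x)^3\asymp x^2(\log x)^{-1-u}$. So $t\asymp(\log x)^{-u}$, and $t\chi\asymp\log x\asymp t^{-1/u}$. Any law $\rho$ arises from some $D$, by taking $P(D=k+1)$ proportional to $\rho_k/(k+1)$. So such examples exist for every $u>0$.

(d) The first column follows from (22) and $B\sim\Psi(m)$. For the other columns we use
$$E\phi(Km)=\int_0^\infty\phi'(y)\,P(K>y/m)\,dy. \tag{24}$$

For $3<\tau<5$, dominated convergence gives $\Psi(m)\sim Am^{\tau-2}$. Since $G'(y)=yF''(y)$, integration by parts gives
$$\int_0^\infty G'(y)y^{2-\tau}dy=(\tau-3)\int_0^\infty F'(y)y^{2-\tau}dy .$$
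Hence $\Gamma\sim(\tau-3)\Psi$. For a regularly varying tail, divide (24) by $P(K>1/m)$. The range $y\le Lm$ contributes $O_L(m^3)$ to (24), which is negligible. Potter's bounds give domination on the rest, so again $\Gamma\sim(\tau-3)\Psi$.

For $\tau=5$, the ranges $y\le Lm$ and $y\ge1/L$ contribute $O_L(m^3)$ to (24). Between them, the integrand is $3\phi_3bm^3/y$ up to a factor that tends to $1$ as $L\to\infty$. So $\Psi(m)\sim bm^3\log(1/m)$ and $\Gamma\sim2\Psi$.

Solving (22) and $B\sim\Psi(m)$ for $m$ gives the table. ∎

## 6. Proof of Theorem 4

Now $B=0$, $\beta\downarrow0$ and $0<m\le\beta$. Let $G_0(x)=\tanh x-x\operatorname{sech}^2x$. By (2), uniformly in $x>0$,
$$\xi(x)\sim\beta\tanh x,\quad\xi'(x)\sim\beta\operatorname{sech}^2x,\quad\eta(x)\sim\tanh x,\quad g(x)\sim\beta G_0(x).$$
In particular $ET\sim m/\beta$. Also $h\le K\beta\to0$ almost surely.

As in Section 4.1, $G_0$ satisfies (P1), and both $G_0$ and $\tanh$ satisfy (P2). We claim that
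$$E\tanh h\sim E\tanh(Km),\qquad EG_0(h)\sim EG_0(Km). \tag{25}$$

Since $X\le\beta$, we have $\operatorname{Var}S_k\le\beta km$. For $km>1$, (P2) gives $E\phi(S_k)=\phi(km)(1+O(\sqrt\beta))$ for both functions. For $km\le1$, Taylor's formula gives $|E\tanh S_k-\tanh(km)|\le C\beta km$. This proves the first relation in (25).

It follows that $E[K;Km\le1]\le CE\tanh(Km)/m\le C/\beta$. Also $\kappa=EX^3\le C\beta^3EG_0(h)$. So $E[K\kappa;Km\le1]\le C\beta^2EG_0(h)$. Lemma 8 and Hölder's inequality, applied on $\{Km\le1\}$, now give
$$|EG_0(h)-EG_0(Km)|\le C\sqrt\beta\,\big(EG_0(h)+EG_0(Km)\big).$$
This proves the second relation.

By Lemma 5(i), $V(y)\sim V(0)$ and $V(y)-1\sim V(0)-1$, uniformly for $y\in[0,\beta]$. So (5) and (25) give
$$m\sim\beta E\tanh(Km),\qquad V(0)\sim\frac{m}{\beta EG_0(Km)}. \tag{26}$$

We evaluate these expectations with (24).

- If $\tau<3$, then $E\tanh(Km)\sim bIm^{\tau-2}$. Integration by parts gives $EG_0(Km)\sim(3-\tau)bIm^{\tau-2}$. So $m\sim(bI\beta)^{1/(3-\tau)}$ and $V(0)\to1/(3-\tau)$.
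- If $\tau=3$, then $E\tanh(Km)\sim bm\log(1/m)$. Since $\int_0^\infty G_0'(y)\,dy/y=1$, we have $EG_0(Km)\sim bm$. So $\log(1/m)\sim V(0)\sim1/(b\beta)$.

Since $X\le\beta$ and $h'\to0$ in probability, (13) gives $M\sim\mu m$. Also $EU\sim\beta V(0)$, which is bounded. So (8) gives
$$\chi=1+\mu\beta V(0)+o(1).$$

Finally, $J=(1+o(1))T'/\beta$ uniformly, $Z-\eta(h)\ge0$, and
$$E[Z-\eta(h)]=E[\eta(h)(V(X)-1)]\sim(V(0)-1)ET.$$
As $V(0)-1$ is bounded away from $0$, the error term in (14) is negligible. Hence
$$\Delta\mathcal C\sim\mu\beta\,(V(0)-1)(ET)^2\sim(V(0)-1)\frac{M^2}{\mu\beta}.$$
Inserting the asymptotics of $m$ and $V(0)$ proves the theorem. ∎
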